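# Widest reception band of a resonant gravitational detector with optical readout and a lossy transformer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a resonant bar coupled to its readouts by an arbitrary passive mechanical network. We find the widest band in which the thermal noise of the network, the shot noise and the radiation pressure noise together stay below the thermal noise of the bar. At the quantum limit of phase readout this width is $B(Q_2/Q_1)\,2k_BT/\hbar Q_1$, where $Q_1$ and $Q_2$ are the quality factors of the bar and of the network. The function $B$ is the minimum of a matrix problem of size $\lceil Q_2/Q_1\rceil+1$. One readout and $\lceil Q_2/Q_1\rceil$ modes, the bar included, reach the optimum, and further modes or readouts give nothing. In particular $B=1$ for $Q_2\le Q_1$, and $B=2-Q_1/Q_2$ for $Q_1\le Q_2\le2Q_1$.

## 1 Introduction

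The thermal noise of a resonant bar, referred to the input force, is flat in frequency. It defines the potential sensitivity of the detector. The band in which this sensitivity survives is set by the readout and by the displacement transformer (DT) between the bar and the readout.

Gusev, Rudenko, Cheprasov and Bassan [1] calculated this band for a single-mass DT and a Fabry–Perot (FP) sensor. They included DT thermal noise and shot noise, and neglected radiation pressure. They estimated about 100 Hz for a bar at 10 mK, and expected that more power and finesse would extend this to 1 kHz.

Transformers with several modes were proposed by Richard [2]. Price [3] derived a general sensitivity limit, reached by lossless instruments, and a design theory based on it. Bassan [4] asked how many modes of a chain are enough, and AURIGA operated with three [5]. The general restriction on broadband matching is the Bode–Fano integral [6]. It has been extended to several ports [7], and Chaudhuri et al. [8] applied it to thermal-noise-limited resonators with quantum-limited amplifiers.

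The Bode–Fano limit does not depend on the quality factor of the matching network, and it is approached by long lossless filters. In a real transformer each added mode brings its own thermal noise. We know of no earlier determination of the optimum over all networks when this noise is included.

In this paper we solve that problem. We prove a bound for every passive network, with any number of modes and readouts, and construct a network that reaches it. No near-resonance approximation is needed.

## 2 Equivalent scheme and notations

The detector has $m$ masses, with reduced coordinates $q_i=\sqrt{m_i}\,x_i$. Mode 1 is the bar, and the others form the transformer. The signal acts on the bar only, along $e=(1,0,\dots,0)^T$. The reduced stiffness matrix $V$ is any real symmetric positive matrix, so chains, branches and ideal levers are allowed.

The damping matrix is $\hat\gamma={\rm diag}(\gamma_1,\dots,\gamma_m)$, where $\gamma_2$ is the smallest rate in the transformer. The Langevin forces are independent, with two-sided spectral densities $D_i=2k_BT\gamma_i$.

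Each readout measures a linear combination of the coordinates, given by one column of a real matrix $b$. It has an imprecision noise $S_x$ and a back-action force noise $S_F$. These noises are uncorrelated and constant over the band, with
$$S_xS_F=\varepsilon^2 .$$
Rescaling the columns of $b$, we take $S_x=S_F=\varepsilon$. Laser power and finesse are then absorbed in $b$, which is left free.

A *band of potential sensitivity* is an interval $[\omega_-,\omega_+]$ on which the excess noise is at most $\theta$ times the thermal noise of the bar. The choice in [1] is $\theta=1$. We write
$$\Delta\Omega=\omega_+-\omega_-,\qquad \omega_c=\tfrac12(\omega_++\omega_-),\qquad Q_i=\omega_c/\gamma_i ,$$
$$\lambda=\theta\,\frac{Q_2}{Q_1},\qquad \Omega_q=\frac{k_BT}{\varepsilon Q_1},\qquad \delta=\frac{\varepsilon\omega_+}{k_BT}. \tag{1}$$
For a kilohertz bar at 10 mK and $\varepsilon=\hbar/2$, one has $\delta\approx2\cdot10^{-6}$.

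## 3 Equations of motion and noise spectrum

The motion and the outputs obey
$$\ddot q+\hat\gamma\dot q+Vq=eF_s+F_{th}+bF_{ba},\qquad y=b^Tq+z ,$$
where $z$ is the imprecision noise. At frequency $\omega$ we estimate $F_s$ by $f^Ty$, with complex weights $f$. As in the direct approach to thermal noise [9], let $u$ be the response to the force $bf$:
$$(V-\omega^2-i\omega\hat\gamma)\,u=bf,\qquad g=b^Tu .$$
The matrix on the left is symmetric, so $f^Ty=u^T(eF_s+F_{th}+bF_{ba})+f^Tz$. The estimate is unbiased when $u_1=1$. The excess noise factor is the minimum over such $f$ of
$$\Gamma^+=\frac1{D_1}\Big[\sum_{i\ge2}D_i|u_i|^2+\varepsilon\big(|f|^2+|g|^2\big)\Big].\tag{2}$$
For one light DT near resonance, (2) without the back-action term $|g|^2$ reduces to equation (20) of [1].

We map the band onto $[-1,1]$ by putting
$$\sigma=\omega_c\Delta\Omega,\qquad x_c=\tfrac12(\omega_+^2+\omega_-^2),\qquad \xi=\frac{\omega^2-x_c}{\sigma},\qquad H=\frac{V-x_c}{\sigma}.$$
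From now on $b$, $f$ and $g$ are divided by $\sqrt\sigma$. With $E=\hat\gamma/\sigma$, the band condition says that for each $\xi\in[-1,1]$ there is a solution of
$$(H-\xi-i\omega E)u=bf,\qquad g=b^Tu,\qquad e^Tu=1\tag{3}$$
such that
$$\sum_{i\ge2}D_i|u_i|^2+\varepsilon\sigma\big(|f|^2+|g|^2\big)\le\theta D_1 .\tag{4}$$

Put $W=|u|^2-1$ and $a=\varepsilon\sigma/D_2$, so that
$$\Delta\Omega=\theta\,\Omega_q\,\frac{2a}{\lambda}.\tag{5}$$
If all transformer modes have the rate $\gamma_2$, then $\omega E=O(\delta)$ at fixed $a$, $\lambda$ and $\theta$. For $\delta\to0$ and one readout we obtain the *reduced problem*: find $(H,b,e)$ with the largest $a$ for which the solution of (3) with $E=0$ satisfies
$$\mathcal N(\xi)=W+a(f^2+g^2)\le\lambda\quad\text{on }[-1,1].\tag{6}$$

In the reduced problem we may assume that the vectors $H^kb$ span the whole space. Their span contains $u(\xi)$ for generic $\xi$. Restricting to it, and replacing $e$ by its normalized projection, multiplies $1+\mathcal N$ by a factor at most 1. We call the resulting triple a *design*. For a design,
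$$u=\frac{{\rm adj}(H-\xi)\,b}{\beta},\qquad f=\frac{\det(H-\xi)}{\beta},\qquad \beta=e^T{\rm adj}(H-\xi)\,b .\tag{7}$$
No eigenvector of $H$ is orthogonal to $b$, so ${\rm adj}(H-\xi)b$ never vanishes and $f^2+g^2>0$. Consequently, if (6) holds at all but finitely many points, then $\beta\neq0$ on $[-1,1]$ and (6) holds everywhere on it.

## 4 Equivalent optical readout noise

For phase readout of a resonant FP cavity, the uncertainty relation gives $\varepsilon\ge\hbar/2$ [10]. This relation shows that back-action matters at much lower power than was estimated in [1].

Take wavelength 1 µm, finesse $10^4$ and unit efficiency. The shot noise formula of [1] then gives $S_x=2\cdot10^{-40}\,(1\,{\rm W}/P)$ m²/Hz. Hence $S_F\ge1.4\cdot10^{-29}\,(P/1\,{\rm W})$ N²/Hz. A 10 kg DT with $Q_2=10^7$ at 10 mK has thermal force noise $1.7\cdot10^{-27}$ N²/Hz. The critical power is therefore at most about 120 W, against $1.6\cdot10^8$ W in the appendix of [1].

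The reduced problem also covers variational readout [11] with detection efficiency $\eta$. Let $p^2$ and $s^2$ be the imprecision and back-action contributions of an ideal phase readout. Let $t$ be the cotangent of the homodyne angle. The readout noise is
$$p^2\Big[1+\frac{1-\eta}{\eta}(1+t^2)\Big]+(tp+s)^2 .$$
Its minimum over $t$ is $p^2/\eta+(1-\eta)s^2$. This has the assumed form, with $\varepsilon=(\hbar/2)\sqrt{(1-\eta)/\eta}$.

## 5 SNR analysis

### 5.1 Limiting band of potential sensitivity

Let $X$ be a real symmetric matrix with $\|X\|\le1$, and let $A$ be a real antisymmetric matrix of the same size. Call the pair *$\lambda$-admissible* if
$$Y=1+[A,X]\succeq0\quad\text{and $Y$ has an eigenvalue}\ \ge\lambda+1 .$$
We denote a unit top eigenvector of $Y$ by $\psi$. In an eigenbasis of $X$, with eigenvalues $\xi_j$,
$$Y_{jj}=1,\qquad Y_{jk}=A_{jk}(\xi_k-\xi_j)\quad(j\ne k).\tag{8}$$
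With $n=\lceil\lambda\rceil$, define
$$\Phi(\lambda)=\min\{\|A\|:\ (X,A)\text{ is $\lambda$-admissible, of size }n+1\},\qquad B(\lambda)=\frac{2\Phi(\lambda)}{\lambda}.\tag{9}$$
Admissible pairs exist: take distinct $\xi_j$ and all $Y_{jk}=1$. The minimum exists by compactness.

For $\lambda=n$, the identity ${\rm tr}\,Y=n+1$ forces $Y$ to have rank one. After changing signs of basis vectors, all $Y_{jk}=1$. Thus $\Phi(n)$ is the least norm of a generalized Hilbert matrix:
$$\Phi(n)=\min_{-1\le\xi_0<\dots<\xi_n\le1}\|A\|,\qquad A_{jk}=\frac1{\xi_k-\xi_j},\quad A_{jj}=0 .\tag{10}$$

**Theorem.**

(a) *For any number of modes and readouts, and any $\delta<1$,*
$$\Delta\Omega\le(\theta+\delta)\,\Omega_q\,B(\lambda_\delta),\qquad \lambda_\delta=\frac{\theta+\delta}{1-\delta}\,\frac{Q_2}{Q_1}.\tag{11}$$

(b) *The optimum of the reduced problem is $a=\Phi(\lambda)$. It is attained by a design with $n=\lceil\lambda\rceil$ modes, and by no design with fewer.*

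(c) *$B$ is continuous and nondecreasing. As $\delta\to0$ at fixed $\theta$ and $\lambda$, the largest bandwidth over all networks is*
$$\Delta\Omega_{\max}=\theta\,\Omega_q\,B(\lambda)\,(1+o(1)),\tag{12}$$
*and $n$ modes with one readout achieve it.*

In (c), the band must be narrow enough for $V=x_c+\sigma H$ to be positive. This holds when $\Delta\Omega/\omega_c$ is below a constant that depends only on $\lambda$. The frequency of the bar fixes the position of the band.

### 5.2 Bound for the total scheme

**Lemma 1.** *Take a $\lambda$-admissible pair of any size. At each eigenvalue $\xi_j$ of $X$, take a solution $(u_j,f_j,g_j)$ of (3), where $E=0$ is allowed. Then*
$$\lambda\le\sum_j\psi_j^2\big(W_j+\|A\|\rho_j\big),\qquad \rho_j=|f_j|^2+|g_j|^2+2\omega_+u_j^\dagger Eu_j .\tag{13}$$

*Proof.* Multiply equation (3) for $u_k$ by $u_j^\dagger$. Subtract the adjoint of the equation for $u_j$, multiplied by $u_k$. This gives
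$$(\xi_j-\xi_k)\,u_j^\dagger u_k=\hat g_j^\dagger\hat f_k-\hat f_j^\dagger\hat g_k ,$$
where
$$\hat g_j=\big(g_j,\ (\omega_+E)^{1/2}u_j\big),\qquad \hat f_j=\big(f_j,\ i\omega_j(E/\omega_+)^{1/2}u_j\big).$$
Note that $|\hat f_j|^2+|\hat g_j|^2\le\rho_j$.

Put $K_{jk}=\psi_j\psi_k\,{\rm Re}\,u_j^\dagger u_k$. The bar component of every $u_j$ equals 1, so $K-\psi\psi^T$ is a Gram matrix. Since $Y\succeq0$,
$$\lambda+1\le\psi^TY\psi\le{\rm tr}\,KY={\rm tr}\,K+{\rm tr}\big(A[X,K]\big).$$

Regard complex vectors as real vectors of twice the dimension. Let $\mathsf F$ and $\mathsf G$ have the rows $\psi_j\hat f_j$ and $\psi_j\hat g_j$. Then $[X,K]=\mathsf G\mathsf F^T-\mathsf F\mathsf G^T$. In terms of Frobenius norms,
$${\rm tr}\big(A[X,K]\big)\le2\|A\|\,\|\mathsf F\|_2\|\mathsf G\|_2\le\|A\|\sum_j\psi_j^2\rho_j .$$
Finally, ${\rm tr}\,K=1+\sum_j\psi_j^2W_j$. ∎

*Proof of (a).* By the definition of $\delta$,
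$$\varepsilon\sigma\rho=\varepsilon\sigma(|f|^2+|g|^2)+\delta D_1+\delta\sum_{i\ge2}D_i|u_i|^2 .$$
Together with (4) and $D_i\ge D_2$ for $i\ge2$, this gives
$$W+a'\rho\le\lambda_\delta,\qquad a'=\frac{\varepsilon\sigma}{(1-\delta)D_2},$$
throughout the band. Apply Lemma 1 to a minimizing $\lambda_\delta$-admissible pair. Since $\rho_j>0$, we get $a'\le\Phi(\lambda_\delta)$, which is (11). ∎

The same argument with $E=0$ shows that
$$a\le\|A\|\quad\text{for every design satisfying (6) and every $\lambda$-admissible pair.}\tag{14}$$

### 5.3 The optimal transformer

We now turn a minimizing pair in (9) into a design. Put $a=\Phi(\lambda)$. The following facts are proved in the Appendix.

**Lemma 2.** *For a minimizing pair, the $\xi_j$ are distinct and all $\psi_j\ne0$. There are a singular symmetric matrix $K\succeq\psi\psi^T$, vectors $\varphi,\chi$, and matrices $G_\pm\succeq0$ such that*
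$$K\psi=\psi,\qquad KY=(\lambda+1)\psi\psi^T,\tag{15}$$
$$J:=[X,K]=\chi\varphi^T-\varphi\chi^T,\qquad JA=a(\varphi\varphi^T+\chi\chi^T),\tag{16}$$
$$G:=[K,A]=G_+-G_-,\qquad XG_\pm=\pm G_\pm .\tag{17}$$

*Construction of the network.* For $w,w'\in\ker K$ we have $w^TJw'=0$. Hence the plane vectors $(\varphi^Tw,\chi^Tw)$, $w\in\ker K$, are collinear. A rotation of the pair $(\varphi,\chi)$ preserves (16), so we may assume $\chi\perp\ker K$.

Write $K=U^TU$, where $U$ has full row rank $m\le n$. By (16), the matrix
$$KX+\chi\varphi^T=XK+\varphi\chi^T$$
is symmetric and vanishes on $\ker K$. It therefore equals $U^THU$ for a symmetric $H$. Likewise $\chi=U^Tb$ for a vector $b$. Cancelling $U^T$ gives
$$HU=UX+b\varphi^T .\tag{18}$$
Take $e=U\psi$ as the bar coordinate. It is a unit vector by (15).

Fix a nonzero $w\in\ker K$ and let $r(\xi)=(\xi-X)^{-1}w$. The function $\psi^Tr=\sum_j\psi_jw_j/(\xi-\xi_j)$ is not identically zero. By (18),
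$$u=\frac{Ur}{\psi^Tr},\qquad f=\frac{\varphi^Tr}{\psi^Tr},\qquad g=\frac{\chi^Tr}{\psi^Tr}$$
solve (3) with $E=0$.

*Its noise.* Substituting $KX=XK-J$ in $KY=K+KAX-KXA$ gives $KY=K-[X,KA]+JA$. By (15) and (16),
$$K+a(\varphi\varphi^T+\chi\chi^T)-(\lambda+1)\psi\psi^T=[X,KA].$$
Evaluate both sides on $r$, using $Xr=\xi r-w$ and $Kw=0$:
$$(\psi^Tr)^2\,\big(\mathcal N(\xi)-\lambda\big)=r^TKAw=r^TGw=-\frac{w^TG_+w}{1-\xi}-\frac{w^TG_-w}{1+\xi}.\tag{19}$$
The last step uses (17). The right side is nonpositive for $|\xi|<1$. By Section 3 we obtain a design with at most $n$ modes that satisfies (6).

*Proof of (b).* The construction and (14) show that the optimum is $a=\Phi(\lambda)$.

Now let any $m$-mode design satisfy (6) with this $a$. Apply Lemma 1 to a minimizing pair. Since all $\psi_j\neq0$, we must have $\mathcal N=\lambda$ at the $n+1$ distinct points $\xi_j$. At least $n-1$ of them are interior maxima, and these are multiple zeros of $\mathcal N-\lambda$. So $\beta^2(\mathcal N-\lambda)$ has at least $2n$ zeros, counted with multiplicity. By (7) it is a polynomial of degree exactly $2m$. Hence $m\ge n$. ∎

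*Proof of (c).* By (b) and (14), $\Phi(\lambda)$ is the least $\|A\|$ among admissible pairs of *all* sizes. Replacing $A$ by $tA$, with $0<t\le1$, gives $\Phi(t\lambda)\le t\Phi(\lambda)$. So $B$ is nondecreasing. Continuity is proved in the Appendix. It shows that the bound (11) tends to (12).

For the converse, take the optimal design for a tolerance $\theta'$ slightly below $\theta$. Give all its transformer modes the rate $\gamma_2$. The damping changes the matrix in (7) by $O(\delta)$. Since $\beta\ne0$ on the closed band, the noise changes uniformly by $O(\delta)$, and (4) holds for small $\delta$. Now use (5) and let $\theta'\to\theta$. ∎

### 5.4 Explicit cases

By (14), a design and an admissible pair with $a=\|A\|$ certify each other's optimality.

**(i) $\lambda\le1$: the bar without DT.** Take $H=0$ and $b=1$. Then $\mathcal N=a(1+\xi^2)$, so $a=\lambda/2$ is feasible. The pair with $\xi_j=\pm1$ and $Y_{01}=\lambda$ has $\|A\|=\lambda/2$. Thus
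$$B=1 .\tag{20}$$
No passive transformer widens the band in this range. It can only reduce the optical power required.

**(ii) $1\le\lambda\le2$: one DT.** Take
$$H=\begin{pmatrix}0&k\\k&0\end{pmatrix},\qquad b=\begin{pmatrix}0\\1\end{pmatrix},\qquad a=\lambda-\tfrac12,\qquad k^2=\frac\lambda a .$$
Then $u=(1,\xi/k)^T$, $f=(k^2-\xi^2)/k$ and $g=\xi/k$. It follows that
$$\mathcal N=\lambda-a\,\xi^2(1-\xi^2)/k^2\le\lambda .$$

For the pair, take the points $(-1,0,1)$, with $Y_{02}=1$ and $Y_{01}=Y_{12}=p\in[0,1]$. This $Y$ is positive semidefinite. One finds $\|A\|=(2p^2+\frac14)^{1/2}$, and the top eigenvalue of $Y$ is $\|A\|+\frac32$. Choose $p$ so that $\|A\|=\lambda-\frac12$. Then
$$B=2-1/\lambda .\tag{21}$$
So the ordinary two-mass detector is optimal among all networks in this range. To leading order in $\Delta\Omega/\omega_c$, its mass ratio and readout imprecision must be
$$\mu=\frac{m_2}{m_1}=\frac{2\lambda}{2\lambda-1}\Big(\frac{\Delta\Omega}{\omega_c}\Big)^2,\qquad S_x=\frac{\varepsilon}{m_2\,\omega_c\Delta\Omega}.\tag{22}$$

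**(iii) $\lambda=3$: three modes.** The Appendix shows that any configuration in (10) with endpoints $\pm1$, stationary in its interior points, is a global minimizer.

For the points $(-1,-s,s,1)$, put $c^2=4(1-s^2)^{-2}+(4s^2)^{-1}$. Then $\sum_{j<k}A_{jk}^2=(1+s^2)c^2$, and the Pfaffian of $A$ is $sc^2$. So the singular values are $c$ and $sc$, and $\|A\|=c$.

Stationarity in $s$ requires $32s^4=(1-s^2)^3$. By reflection symmetry this gives stationarity in both interior points. Hence
$$s=0.3752,\qquad \Phi(3)=2.682,\qquad B(3)=1.788 .\tag{23}$$
The two-mass design (ii), continued to $\lambda=3$, gives only $5/3$.

**(iv) Any $\lambda$.** Equidistant points in (10) and Hilbert's inequality [12] give $\Phi(n)<\pi n/2$. By monotonicity, $B(\lambda)<\pi$ for every finite $\lambda$. The constant $\pi$ is the classical Bode–Fano value for a lossless transformer [6].

## 6 Numerical estimates

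We take $T=10$ mK, $\theta=1$ and $\varepsilon=\hbar/2$. The cryogenic quality factors considered in [1] are $6\cdot10^6$ and $10^7$. Equations (12) and (20)–(23) give:

| $Q_1$ | $Q_2$ | Modes needed | $\Delta\Omega_{\max}/2\pi$ |
|---|---|---|---|
| $10^7$ | $\le10^7$ | 1 | 42 Hz |
| $6\cdot10^6$ | $\le6\cdot10^6$ | 1 | 69 Hz |
| $6\cdot10^6$ | $10^7$ | 2 | 97 Hz |
| $6\cdot10^6$ | $1.8\cdot10^7$ | 3 | 124 Hz |
| $6\cdot10^6$ | any | – | below 219 Hz |

For $Q_1=6\cdot10^6$ and $Q_2=10^7$, the estimate of 100 Hz in [1] is therefore already at the limit for all passive transformers. No increase of power or finesse can extend it to 1 kHz with phase readout.

For this case, with $m_1=10^3$ kg and $\omega_c=5.8\cdot10^3$ s⁻¹, equation (22) requires a DT of 16 kg and $S_x\approx9\cdot10^{-43}$ m²/Hz. This imprecision is about 200 times below that of the 1 W sensor in Section 4.

## 7 Discussion and conclusions

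The widest band of potential sensitivity is $\theta\,(k_BT/\varepsilon Q_1)\,B(\theta Q_2/Q_1)$. For a lossy transformer the useful number of modes is finite: one more mode is needed each time $\theta Q_2/Q_1$ passes an integer. A second readout never helps. Once the optimum is reached, a given bar gains bandwidth only from a higher $Q_2$ or a smaller $\varepsilon$, for example through variational readout.

The proof uses some established ideas. Inequality (13) is a finite-matrix relative of Putnam's bound for positive commutators [13]. The pairs in (10) are the rank-one commutator pairs of the Calogero–Moser system [14]. The passage from (16) to (18) follows the pattern of Loewner-matrix realization [15]. The new steps are the reduction of the lossy bandwidth problem to (9), and identity (19), which extends optimality at $n+1$ frequencies to the whole band.

The result has the following limits.

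- It concerns one connected band, and passive, reciprocal, time-independent mechanics with the signal on the bar alone.
- Reaching the bound requires free choice of the readout coupling. In a room-temperature detector such as OGRAN the available power is the tighter restriction, and (11) is only an upper bound.
- For $n\ge3$ the optimal readout in general measures a combination of several displacements.
- We have explicit values of $B$ only for $\lambda\le2$ and $\lambda=3$. Other values require the finite minimization (9) or (10).

## Appendix

### A.1 Simple spectra

Consider any admissible pair of size $n+1$, with $n-1<\lambda\le n$.

The trace of $Y$ over an $X$-invariant subspace equals the dimension of that subspace. If the subspace contains $\psi$, this trace is at least $\lambda+1>n$, so it is the whole space. Thus $\psi$ is cyclic for $X$. Equivalently, the $\xi_j$ are distinct and all $\psi_j\ne0$.

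The eigenvalues of $Y$ other than the largest sum to at most $n-\lambda<1$. The compression of $Y$ to an eigenspace of the Hermitian matrix $iA$ is the identity. A two-dimensional eigenspace would therefore force the second eigenvalue of $Y$ to be at least 1. Hence $iA$ has simple spectrum.

### A.2 Proof of Lemma 2 for $\lambda<n$

Let $(X,A)$ be a minimizer, with $\|A\|=a$. No pair of this size with $\|X'\|\le1$, $\|A'\|\le a$ and $Y'\succeq0$ has top eigenvalue above $\lambda+1$. Otherwise scaling $A'$ down would lower the minimum. In particular $Y\psi=(\lambda+1)\psi$.

For symmetric $X'$ and antisymmetric $A'$ with $\|X'\|\le1$ and $\|A'\|\le a$, put
$$C=[A'-A,X]+[A,X'-X].$$
Moving a fraction $t$ of the way towards $(X',A')$ changes $Y$ into $(1-t)Y+t(Y+C)+O(t^2)$. So the conditions $\psi^TC\psi>0$ and $Y+C\succ0$ cannot hold together.

By separation of convex sets, there are $\alpha\ge0$ and $L\succeq0$, not both zero, such that
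$$\alpha\,\psi^TC\psi+{\rm tr}\,L(Y+C)\le0\quad\text{for all }X',A' .$$
The choice $(X',A')=(X,A)$ gives $LY=0$, and hence $L\psi=0$. The choice $(X,0)$ gives ${\rm tr}\,L\le\alpha\lambda$. Thus $\alpha>0$, and we normalize $\alpha=1$.

Put $K=\psi\psi^T+L$. Then (15) holds. If $K$ were invertible, (15) would give $Y=(\lambda+1)\psi\psi^T$, and taking traces would give $\lambda=n$. So $K$ is singular.

We also have ${\rm tr}\,KC\le0$ for all $X',A'$. This has two consequences.

1. $X$ maximizes ${\rm tr}\,X'G$ on the unit ball. Equality in the duality between operator norm and trace norm gives (17), with $G_\pm$ the positive and negative parts of $G$.
2. $A$ maximizes ${\rm tr}\,A'J$ on the ball of radius $a$. Equality gives $AJ=a|J|$, where $|J|=(J^TJ)^{1/2}$, and transposing gives $JA=a|J|$. It also shows that the range of $J$ lies in the eigenspace $A^TA=a^2$.

By A.1 this eigenspace has dimension two. So $J=\chi\varphi^T-\varphi\chi^T$ with $\varphi\perp\chi$ and $|\varphi|=|\chi|$. Then $|J|=\varphi\varphi^T+\chi\chi^T$, which proves (16). ∎

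### A.3 Proof of Lemma 2 for $\lambda=n$

Here all $Y_{jk}=1$ and $\psi_j=(n+1)^{-1/2}$. At a minimum of (10) we have $\xi_0=-1$ and $\xi_n=1$, since stretching the points lowers the norm. By A.1, $a=\|A\|$ is differentiable in the points. So it is stationary in the interior ones. We use only these properties.

Choose nonzero real vectors with $A\chi=a\varphi$ and $A\varphi=-a\chi$. Put $J_1=\chi\varphi^T-\varphi\chi^T$, so that $AJ_1=J_1A=a(\varphi\varphi^T+\chi\chi^T)$. Define a symmetric matrix $N$ by
$$N_{jk}=\frac{(J_1)_{jk}}{\xi_j-\xi_k}\quad(j\neq k),\qquad N\psi=0 .$$
Then $[X,N]=J_1$ and ${\rm tr}\,N=-{\rm tr}\,AJ_1<0$. So there is a $t>0$ for which $K=1+tN$ is positive semidefinite and singular.

Since $K\psi=\psi$, we have $K\succeq\psi\psi^T$, and (15) holds. Multiplying $\varphi$ and $\chi$ by $\sqrt t$ gives (16).

The Jacobi identity gives $[X,G]=[J,A]-[K,Y]=0$, so $G$ is diagonal. Direct computation and first-order perturbation theory for $a$ give
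$$G_{jj}=2\sum_{k\ne j}\frac{J_{jk}}{(\xi_j-\xi_k)^2}=-\big(|\varphi|^2+|\chi|^2\big)\frac{\partial a}{\partial\xi_j}.$$
This vanishes at the interior points. Also ${\rm tr}\,G=0$ and ${\rm tr}\,XG={\rm tr}\,AJ>0$. Hence $G_{nn}=-G_{00}>0$, which is (17). ∎

The construction of Section 5.3 therefore applies to any stationary configuration with endpoints $\pm1$. It gives a design with $a=\|A\|$. By (14), every such configuration is a global minimizer of (10).

### A.4 Continuity of $\Phi$

The function $\Phi$ is nondecreasing. On each interval $(n-1,n]$, compactness then gives continuity from the left.

For continuity from the right, it suffices to find pairs that are admissible for some $\lambda'>\lambda$ and have norm arbitrarily close to $\Phi(\lambda)$. For distinct points, (8) determines $A$ continuously from any positive semidefinite $Y$ with unit diagonal. Start from a minimizer, choose signs so that $\psi_j>0$, and let $\mathbf 1$ be the vector of ones.

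If $\lambda<n$, replace $Y$ by $(1-t)Y+t\mathbf 1\mathbf 1^T$. Since $|Y_{jk}|\le1$ and $Y\ne\mathbf 1\mathbf 1^T$, this strictly increases $\psi^TY\psi$.

If $\lambda=n$, add one new point in $(-1,1)$ and use
$$\begin{pmatrix}1&t\mathbf 1^T\\t\mathbf 1&\mathbf 1\mathbf 1^T\end{pmatrix}.$$
For $0<t\le1$ this matrix is positive semidefinite, and its top eigenvalue exceeds $n+1$.

In both cases the norm tends to $\Phi(\lambda)$ as $t\to0$. ∎

## References

1. A. V. Gusev, V. N. Rudenko, S. A. Cheprasov and M. Bassan, *Reception frequency bandwidth of a gravitational resonant detector with optical readout*, arXiv preprint (January 2008).
2. J.-P. Richard, Phys. Rev. Lett. **52**, 165 (1984).
3. J. C. Price, Phys. Rev. D **36**, 3555 (1987).
4. M. Bassan, Phys. Rev. D **38**, 2327 (1988).
5. L. Baggio et al., Phys. Rev. Lett. **94**, 241101 (2005).
6. R. M. Fano, J. Franklin Inst. **249**, 57 (1950).
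7. D. Nie and B. M. Hochwald, arXiv:1509.02152.
8. S. Chaudhuri, K. D. Irwin, P. W. Graham and J. Mardon, arXiv:1803.01627 and arXiv:1904.05806.
9. Yu. Levin, Phys. Rev. D **57**, 659 (1998); for force estimation, see W. P. Bowen et al., arXiv:2612.34069.
10. A. A. Clerk et al., Rev. Mod. Phys. **82**, 1155 (2010).
11. H. J. Kimble et al., Phys. Rev. D **65**, 022002 (2001).
12. H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974). We use only that every finite section of the matrix $[1/(j-k)]$, with zero diagonal, has norm below $\pi$.
13. C. R. Putnam, Math. Z. **116**, 323 (1970).
14. D. Kazhdan, B. Kostant and S. Sternberg, Comm. Pure Appl. Math. **31**, 481 (1978).
15. A. J. Mayo and A. C. Antoulas, Linear Algebra Appl. **425**, 634 (2007).
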